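# Sharp homogenization error and a pollution-free macroscopic model for the Helmholtz equation with high contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider scattering by a $\delta$-periodic array of lossy rods with permittivity of order $\delta^{-2}$, the model of artificial magnetism of Bouchitté and Felbacq, at arbitrarily large wavenumbers $k$. Under explicit conditions on the scatterer and the matrix material, we compare the heterogeneous problem with its homogenized limit in the whole subwavelength range $k\delta\le\kappa_0$. The heterogeneous problem is stable with a constant independent of $k$ and $\delta$. For large $k$, the worst-case error of the homogenized solution has the exact order $k\delta+\min\{1,k^3\delta^2\}$. Hence the limit, and every method that converges to it, fails for $\delta\gtrsim k^{-3/2}$, although the rods may still be far smaller than the wavelength. We remove this pollution by adding one term, computed from a cell problem, to the homogenized equation. The corrected equation has the optimal error $O(k\delta)$ uniformly in $k$, and it can be discretized on meshes independent of $\delta$.

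## 1 Introduction

An array of small dielectric resonators can respond to light like a magnetic material, although none of its constituents is magnetic. Bouchitté and Felbacq [4] explained this *artificial magnetism* by homogenization. They place rods with permittivity of order $\delta^{-2}$ on a lattice of period $\delta$. The magnetic field along the rods then solves
$$-\nabla\cdot(a_\delta\nabla u_\delta)-k^2u_\delta=f,\tag{1.1}$$
where $a_\delta$ is the inverse permittivity. As $\delta\to0$ at fixed $k$, the array turns into a homogeneous medium with a frequency-dependent permeability.

Resolving the rods in a computation is expensive. Ohlberger and Verfürth [15] therefore introduced a Heterogeneous Multiscale Method (HMM), which discretizes the two-scale limit on meshes independent of $\delta$. Their analysis is explicit in $k$ and is meant for the regime $\delta\ll k^{-1}$. They point out two gaps: no stability estimate is available for (1.1) itself, and their error bounds refer to the limit rather than to $u_\delta$. This leaves open for which pairs $(k,\delta)$ the method computes the physical wave.

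Earlier work covers parts of this question. For high contrast, convergence rates at fixed frequency are proved in [7] for the whole space and in [10] for scattering. The high-frequency method of [17] takes polynomial stability as a hypothesis. Frequency-explicit homogenization estimates for scattering are given in [6] for finely layered obstacles and in [5] for periodic ones, in both cases with bounded contrast. For the wave equation in an unbounded or periodic domain, dispersion is known to spoil homogenization over long times, and dispersive effective models repair this [18, 9, 1, 3, 2]. Those results suggest the scaling $k^3\delta^2$, but they involve neither high contrast nor the boundary of a scatterer.

The contribution of this article is an answer for the whole range $k\delta\le\kappa_0$, under Assumption 3.3 below.

1. Problem (1.1) is stable uniformly in $k$ and $\delta$ (Theorem 4.1).
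2. A macroscopic equation with one additional term approximates $u_\delta$ with error $O(k\delta)$, uniformly in $k$ (Theorem 4.2). This order is optimal.
3. The error of the classical limit has the exact order $k\delta+\min\{1,k^3\delta^2\}$, for every smooth shape of the rods (Theorem 4.3). Homogenization thus has a pollution effect like that of linear finite elements [11], with $\delta$ in the role of the mesh size.

The main difficulty is the boundary of the scatterer. Periodicity is broken there in a layer of width $\delta$, and the usual trace inequality for this layer loses a full power of $k$. We avoid the loss by a resolvent estimate with an extra weight on a layer one wavelength thick. The estimate holds even for the nonlocal corrected operator and for glancing waves. Our tools are Rellich identities as in [13, 14], weighted multipliers in the spirit of [16], Bloch waves [8, 18], flux correctors [12], and the duality argument of Schatz [19].

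Section 2 fixes the setting. Section 3 introduces and analyzes the macroscopic equations. Section 4 states the main results, and Section 5 applies them to the HMM. The proofs are collected in Section 6.

## 2 Problem setting

Let $G\subset\mathbb R^2$ be a convex polygon, and let $\Omega\Subset G$ be a domain with smooth boundary $\Gamma$ and $0\in\Omega$. Let $Y=[-\frac12,\frac12)^2$, and let $D\Subset Y$ be a smooth domain such that $Y^*=Y\setminus\overline D$ is connected. We write $\rho=|Y^*|$. For $0<\delta\le1$ put
$$Y_j=\delta(j+Y),\qquad I_\delta=\{j\in\mathbb Z^2:Y_j\subset\Omega\},\qquad D_\delta=\bigcup_{j\in I_\delta}\delta(j+D),\qquad G_\delta=G\setminus\overline{D_\delta}.$$
As in [15], the coefficient is
$$a_\delta=\delta^2\alpha\ \text{ in }D_\delta,\qquad a_\delta=a_e\ \text{ in }\Omega\setminus D_\delta,\qquad a_\delta=1\ \text{ in }G\setminus\Omega.$$
Here $a_e=\varepsilon_e^{-1}>0$ and $\alpha=\varepsilon_i^{-1}$, with $\operatorname{Re}\varepsilon_i>0$ and $\operatorname{Im}\varepsilon_i>0$.

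All forms below are bilinear and symmetric, and we write conjugates explicitly. Given $f\in L^2(G)$ and $g\in L^2(\partial G)$, the weak solution $u_\delta\in H^1(G)$ is defined by
$$B_\delta(u_\delta,v):=\int_Ga_\delta\nabla u_\delta\cdot\nabla v-k^2u_\delta v-ik\int_{\partial G}u_\delta v=\int_Gfv+\int_{\partial G}gv=:\ell(v)\tag{2.1}$$
for all $v\in H^1(G)$. It exists and is unique by the Fredholm alternative [15].

We write $\|\cdot\|_O$ for the $L^2(O)$ norm and omit $O$ if it is $G$ or clear from the context. We set
$$N=\|f\|+\|g\|_{\partial G},\qquad\|v\|_{1,k}^2=\|\nabla v\|^2+k^2\|v\|^2,\qquad\|v\|_\delta^2=\int_G|a_\delta||\nabla v|^2+k^2|v|^2.$$
We also use the pointwise quantities
$$|v|_1=|\nabla v|+k|v|,\qquad|v|_2=|\nabla^2v|+k|v|_1,$$
where second derivatives are taken separately on the two sides of $\Gamma$.

Throughout, $k\ge k_0>0$, $\kappa=k\delta$ and $d=\operatorname{dist}(\cdot,\Gamma)$. The letter $\nu$ denotes outer normals. Constants, including those hidden in $\lesssim$ and $\asymp$, never depend on $k$, $\delta$ or the data.

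## 3 Homogenization and analysis of the macroscopic equations

### 3.1 Homogenized equation and dispersive correction

Let $\chi_1,\chi_2$ be the periodic functions with mean zero on $Y^*$ for which $y_j+\chi_j$ is harmonic in $Y^*$ and has zero normal derivative on $\partial D$. We extend them smoothly into $D$. Let $m\in1+H^1_0(D)$ solve $\alpha\Delta m+k^2m=0$. The effective parameters are
$$A_{ij}=a_e\int_{Y^*}(e_i+\nabla\chi_i)\cdot(e_j+\nabla\chi_j),\qquad\mu=\rho+\int_Dm.$$
We abbreviate $\sigma=k^2(\mu-\rho)$. The homogenized solution $u_0\in H^1(G)$ of [4, 15] solves $B_0(u_0,\cdot)=\ell$, where
$$B_0(U,V)=\int_\Omega A\nabla U\cdot\nabla V-k^2\mu UV+\int_{G\setminus\Omega}\nabla U\cdot\nabla V-k^2UV-ik\int_{\partial G}UV.$$
Put $m_\delta=m(\cdot/\delta)$ in the rods, with $m$ extended periodically, and $m_\delta=1$ in $G_\delta$. Then $m_\delta u_0$ is the zeroth order two-scale reconstruction.

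The correction needs one more cell problem. Consider $-a_e\Delta$ in the periodically perforated plane, with Neumann conditions, acting on functions $e^{i\eta\cdot y}\phi(y)$ with periodic $\phi$. Let $\lambda(\eta)$ be its lowest eigenvalue, and set
$$r(\eta)=\rho\lambda(\eta)-A\eta\cdot\eta.$$

**Proposition 3.1.** *The effective parameters have the following properties.*

1. *$|\sigma|\lesssim k\lesssim\operatorname{Im}\sigma$ and $\|m\|_{L^4(D)}\lesssim1$.*
2. *$0<A<a_e\rho\,\mathrm{Id}$.*
3. *Near zero, $r$ is real, even, analytic and $O(|\eta|^4)$. Moreover, $r(te_1)\le-ct^4$ for small $t$, with $c>0$.*

The proof is given in Subsection 6.1. A sign property of this kind goes back to [8].

We fix two cut-off functions. The first, $\vartheta\in C_c^\infty(\mathbb R^2)$, is real and even and equals one where $A\xi\cdot\xi\le2\rho$. The second, $\zeta\in C_c^\infty(\Omega;[0,1])$, vanishes where $d\le1/k$, equals one in $\Omega\cap\{d\ge2/k\}$, and satisfies $|\nabla^j\zeta|\lesssim k^j$. We denote by $\operatorname{Op}(n)$ the Fourier multiplier with symbol $n(\xi/k)$.

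**Definition 3.2 (Corrected macroscopic equation).** For small $\kappa$, let $b(\xi)=\kappa^{-4}r(\kappa\xi)\vartheta(\xi)$ and
$$B_*(U,V)=B_0(U,V)+\kappa^2k^2\int_\Omega\zeta V\operatorname{Op}(b)(\zeta U).$$
The corrected solution $u_*\in H^1(G)$ is defined by $B_*(u_*,\cdot)=\ell$.

By Proposition 3.1, the symbols $b$ are real and even and form a bounded subset of $C_c^\infty$. For propagating waves inside $\Omega$, the new term replaces $A\xi\cdot\xi$ by the exact band function $\rho\delta^{-2}\lambda(\delta\xi)$.

### 3.2 Stability and regularity

**Assumption 3.3.** One of the following holds.

- (A) $A\ge\mathrm{Id}$, and $x\cdot\nu>0$ on $\Gamma$.
- (B) $\varepsilon_e\ge1$, and $\Omega$ is convex with positive boundary curvature.

Case (A) is the assumption of [15], with strict star-shapedness. It implies $\varepsilon_e<1$. Case (B) covers rods in vacuum or in any ordinary dielectric. From now on we suppose that Assumption 3.3 holds.

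The following weight emphasizes a layer of one wavelength around $\Gamma$:
$$\omega=1+k(1+kd)^{-4},\qquad\|v\|_X=\|\omega^{1/2}|v|_1\|,\qquad N_\omega=\|\omega^{-1/2}f\|+\|g\|_{\partial G}\le N.$$

**Proposition 3.4.** *There is $\kappa_0>0$ such that, for $\kappa\le\kappa_0$, both macroscopic problems are uniquely solvable. The solution $U$ of either problem satisfies*
$$\|U\|_X+k^{-1}\|\omega^{1/2}|U|_2\|_\Omega+k\|U\|_{\partial G}+\delta^{-1/2}\||U|_1\|_\Sigma\lesssim N_\omega,\tag{3.1}$$
*where $\Sigma=\Omega\cap\{d<5\delta\}$.*

The proof is given in Subsection 6.2. We will decrease $\kappa_0$ finitely many times without further notice.

## 4 Stability and modeling error of the heterogeneous problem

**Theorem 4.1 (Stability).** *For $k\ge k_0$ and $k\delta\le\kappa_0$,*
$$\|u_\delta\|_\delta\lesssim N.$$
*If $\varepsilon_e\le1$, then also $\|u_\delta\|_\delta\lesssim(k/\delta)N$ for $k\delta>\kappa_0$. In that case $\|u_\delta\|_\delta\lesssim k^2N$ for all $k\ge k_0$ and all $\delta\le1$.*

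For the error estimates we assume $f=0$ in the rods. This includes the scattering problem of [15], where $f=0$. Let $\zeta_\delta\in C_c^\infty(\Omega;[0,1])$ vanish where $d\le2\delta$ and equal one in $\Omega\cap\{d\ge3\delta\}$, with $|\nabla\zeta_\delta|\lesssim\delta^{-1}$. Define the first order reconstruction
$$J_1U=U+\delta\zeta_\delta\,\chi(\cdot/\delta)\cdot\nabla U.$$

**Theorem 4.2 (Pollution-free approximation).** *Let $k\ge k_0$, $k\delta\le\kappa_0$, and $f=0$ in $D_\delta$. Then*
$$k\|u_\delta-m_\delta u_*\|_G\lesssim k\delta\,N,\qquad\|\nabla(u_\delta-J_1u_*)\|_{G_\delta}\lesssim(k\delta+\sqrt\delta)\,N.$$

Let $E_0(k,\delta)$ and $E_*(k,\delta)$ be the suprema of $k\|u_\delta-m_\delta u_0\|$ and $k\|u_\delta-m_\delta u_*\|$ over all data with $N\le1$ and $f=0$ in $D_\delta$. These are relative errors, since $k\|u_\delta\|\lesssim N$.

**Theorem 4.3 (Sharp homogenization error).** *For $k\ge k_0$ and $k\delta\le\kappa_0$,*
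$$E_0(k,\delta)\lesssim k\delta+\min\{1,k^3\delta^2\}.$$
*There is $k_1$ such that, if in addition $k\ge k_1$, then*
$$E_0(k,\delta)\asymp k\delta+\min\{1,k^3\delta^2\},\qquad E_*(k,\delta)\asymp k\delta.$$

The proofs are given in Subsections 6.3–6.5. The lower bounds are realized by sources inside the scatterer.

## 5 Consequences for the Heterogeneous Multiscale Method

For fixed $k$, Theorem 4.3 gives the strong convergence expected in [15], with rate $\delta$. As $k\to\infty$, it shows that a method converging to the two-scale solution is reliable for all data exactly when $k^3\delta^2\to0$. Mesh refinement cannot help beyond this threshold. Discretizing $B_*$ instead removes the restriction.

Write $\|\cdot\|_{H^2_{pw}}$ for the $H^2$ norm on the two sides of $\Gamma$. Let $V_H\subset H^1(G)$ be finite-dimensional and satisfy
$$\inf_{v_H\in V_H}\|v-v_H\|_{1,k}\lesssim H\|v\|_{H^2_{pw}}\qquad\text{for }kH\le1.$$
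We suppose that the cell problems are solved exactly.

**Corollary 5.1.** *In the setting of Theorem 4.2, let $g$ be edgewise $H^{1/2}$ and let $k^2H$ be sufficiently small. Then the Galerkin solution $u_H\in V_H$ for $B_*$ exists, and*
$$k\|u_\delta-m_\delta u_H\|\lesssim k(\delta+H)\bigl(N+k^{-1}\|g\|_{H^{1/2}(\partial G)}\bigr).$$

*Proof.* Proposition 3.4 and elliptic regularity on convex polygons [13] give $\|u_*\|_{H^2_{pw}}\lesssim kN+\|g\|_{H^{1/2}(\partial G)}$. By symmetry, the same holds for the dual problem. The form $B_*$ is bounded in $\|\cdot\|_{1,k}$ and satisfies a Gårding inequality, uniformly in $k$ and $\delta$. Schatz's argument [19] therefore gives existence and quasi-optimality for small $k^2H$. Combine this with Theorem 4.2 and (6.1) below. ∎

## 6 Main proofs

### 6.1 Proof of the properties of the effective parameters

Let $c_D(u,v)=\int_D\alpha\nabla u\cdot\nabla v-k^2uv$. The numbers $\alpha$ and $-1$ lie in a common open half-plane, so $|c_D(w,\bar w)|\gtrsim\|w\|_{1,k,D}^2$ for all $w\in H^1(D)$.

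**Lemma 6.1.** *Let $u\in H^1(D)$ solve $\alpha\Delta u+k^2u=0$, and let $v\in H^1(D)$ have the same trace. Then*
$$k\|u\|_{\partial D}^2\lesssim\|u\|_{1,k,D}^2\lesssim\|\nabla u\|_D^2\lesssim k\|v\|_{H^1(D)}^2.$$

*Proof.* The first bound is the multiplicative trace inequality. For the second, insert $k^2\|u\|_{H^{-1}(D)}\lesssim\|\nabla u\|_D$ into the interpolation inequality $\|u\|_D\lesssim k\|u\|_{H^{-1}(D)}+k^{-1}\|\nabla u\|_D$.

For the third, coercivity gives $\|u\|_{1,k,D}\lesssim\|w\|_{1,k,D}$ for every $w$ with the same trace as $u$. Take $w=(1-k\operatorname{dist}(\cdot,\partial D))_+v$. The integral of $|v|^2$ over a boundary strip of width $1/k$ is at most $Ck^{-1}\|v\|_{H^1(D)}^2$, which gives the claim. ∎

*Proof of Proposition 3.1.* Both $m-1$ and $\bar m-1$ belong to $H_0^1(D)$. Hence
$$c_D(m,m)=c_D(m,\bar m)=c_D(m,1)=-\sigma,$$
and $\operatorname{Im}\sigma=|\operatorname{Im}\alpha|\|\nabla m\|_D^2$. Lemma 6.1 with $v=1$ gives $\|\nabla m\|_D^2\asymp\|m\|_{1,k,D}^2\asymp k$. This proves the bounds on $\sigma$. Moreover, $\|m\|_{L^4}^2\lesssim\|m\|_{L^2}\|m\|_{H^1}\lesssim1$.

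The value $A\eta\cdot\eta$ is the minimum of $a_e\int_{Y^*}|\eta+\nabla\psi|^2$ over periodic $\psi$. For $\eta\ne0$ it is positive. It is not attained at $\psi=0$, because $\eta\cdot\nu\not\equiv0$ on $\partial D$. This proves the second item.

The eigenvalue $\lambda(0)=0$ is simple. Analytic perturbation theory and elliptic regularity give an analytic $\lambda$ and eigenfunctions $\phi_\eta$ that are smooth in $(y,\eta)$. With the normalization $\int_{Y^*}\phi_\eta=\rho$, they satisfy
$$\phi_\eta=1+i\eta\cdot\chi+O(|\eta|^2),\qquad\rho\lambda(\eta)=A\eta\cdot\eta+O(|\eta|^3).$$
Complex conjugation shows that $\lambda$ is even, so $r=O(|\eta|^4)$.

Finally, let $S=y_1+\chi_1$, and let $\psi$ be real and periodic with mean zero on $Y^*$. The Rayleigh quotient of $e^{itS}(1+t^2\psi)$ gives
$$r(te_1)\le a_et^4\int_{Y^*}\bigl(2|\nabla S|^2\psi+|\nabla\psi|^2\bigr)+O(t^6).$$
The integral is negative for a suitable $\psi$ unless $|\nabla S|$ is constant. In that case $2|\nabla^2S|^2=\Delta|\nabla S|^2=0$, so $\nabla S=e_1$. This contradicts $\partial_\nu S=0$ on $\partial D$. ∎

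**Elimination of the rods.** Put $[v]_j=\|v\|_{Y_j}+\delta\|\nabla v\|_{Y_j}$. The $L^4$ bound on $m$ and Poincaré's inequality give
$$\|m_\delta v\|_{Y_j}\lesssim[v]_j\lesssim\|v\|_{Y_j\cap G_\delta}+\delta\|\nabla v\|_{Y_j}.\tag{6.1}$$
If $v$ is harmonic in the rods, then also $\|\nabla v\|_{Y_j}\lesssim\|\nabla v\|_{Y_j\cap G_\delta}$.

For $v\in H^1(G)$, let $v^\flat\in H^1(G)$ equal $v$ in $G_\delta$ and solve $\delta^2\alpha\Delta v^\flat+k^2v^\flat=0$ in the rods. Write
$$\mathcal A_\delta(u,v):=B_\delta(u^\flat,v^\flat)=B_\delta^{\rm m}(u,v)+\sum_{j\in I_\delta}q_j(u,v),$$
where $B_\delta^{\rm m}$ contains the integrals over $G_\delta$ and $\partial G$, and $q_j$ is the integral over the $j$th rod. Scaling Lemma 6.1 gives
$$\|v^\flat\|_{\delta,\,Y_j\cap D_\delta}^2\lesssim k[v]_j^2,\qquad|q_j(u,v)|\lesssim k[u]_j[v]_j,\qquad q_j(1,1)=-\delta^2\sigma.\tag{6.2}$$
The functions $v^\flat$ are $B_\delta$-orthogonal to $H_0^1(D_\delta)$, where $B_\delta$ is coercive. Therefore
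$$\mathcal A_\delta(u_\delta,v)=\ell(v^\flat),\qquad\|u_\delta-u_\delta^\flat\|_\delta\lesssim k^{-1}\|f\|_{D_\delta}.\tag{6.3}$$

**The weight.** We have $1\le\omega\lesssim k$ and $|\nabla\omega|\lesssim k\omega$. Moreover, $\omega\asymp k$ where $d\lesssim1/k$, and $\omega(x)\lesssim\omega(y)(1+k|x-y|)^4$. Hence the convolution $\mathcal K$ with $k^2(1+k|x|)^{-20}$ is bounded on the weighted spaces $L^2(\omega^{\pm1})$.

For $n$ in a bounded subset of $C_c^\infty$, we have $|\operatorname{Op}(n)F|\lesssim\mathcal K|F|$. Multipliers with smooth symbols of order zero are also bounded on $L^2(\omega^{\pm1})$. To see this, decompose into squares of side $1/k$ and use the rapid decay of the kernel away from the origin.

### 6.2 Stability of the macroscopic equations

*Proof of Proposition 3.4.* The case of $B_0$ is included by taking $b=0$.

For $k$ in a compact interval, $B_0$ is uniformly invertible. Indeed, taking imaginary parts shows that a homogeneous solution vanishes in $\Omega$, and hence everywhere by unique continuation. The correction is then a small perturbation.

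We may thus assume that $k$ is large. By the Fredholm alternative and density, it suffices to prove (3.1) for a solution with edgewise $H^{1/2}$ data $g$. Such a solution is $H^2$ on both sides of $\Gamma$ [13, 15].

*First step: basic estimates.* Fix $\Omega\Subset G'\Subset G$ and put
$$\mathcal E=\|U\|_X+k^{-1}\|\omega^{1/2}|U|_2\|_{G'}.$$
Test the equation with $\omega\bar U$, and use local $H^2$ regularity for transmission problems on discs of radius $c/k$. This gives
$$\mathcal E\lesssim k\|\omega^{1/2}U\|+N_\omega.\tag{6.4}$$
The trace inequality on a strip of width $c/k$ bounds the $L^2$ norm of $|U|_1$ on each curve $\{d=s\}$, $0\le s\le c/k$, by $C\mathcal E$. This holds on either side of $\Gamma$. In particular, $\||U|_1\|_\Sigma\lesssim\sqrt\delta\,\mathcal E$.

The correction is real and symmetric, and $\operatorname{Im}\sigma\gtrsim k$. The imaginary part of the equation tested with $\bar U$ therefore gives
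$$k^2\|U\|_\Omega^2+k^2\|U\|_{\partial G}^2\lesssim N_\omega\mathcal E+N_\omega^2.\tag{6.5}$$
It remains to prove $\mathcal E\lesssim N_\omega$.

We use two classical identities on a region $O$. For constant $a$ and $n$ and a smooth real vector field $Z$,
$$2\operatorname{Re}\int_O(-\nabla\cdot a\nabla U-k^2nU)\,Z\cdot\nabla\bar U=Q+\int_{\partial O}(Z\cdot\nu)(a\nabla U\cdot\nabla\bar U-k^2n|U|^2)-2\operatorname{Re}\bigl[(a\nabla U\cdot\nu)\,Z\cdot\nabla\bar U\bigr].\tag{6.6}$$
Here $|Q|\lesssim\|U\|_{1,k}^2$ in general, and $Q=2k^2n\|U\|_O^2$ for $Z=x$. For real $\Psi$ and $\mathcal M_0=2\nabla\Psi\cdot\nabla+\Delta\Psi$,
$$2\operatorname{Re}\int_O(-\Delta U-k^2nU)\,\mathcal M_0\bar U=\int_O4\nabla^2\Psi(\nabla U,\nabla\bar U)-\Delta^2\Psi|U|^2+\text{boundary terms}.\tag{6.7}$$
The boundary terms are those of (6.6) for $Z=2\nabla\Psi$, plus $\int_{\partial O}\partial_\nu\Delta\Psi|U|^2-2\Delta\Psi\operatorname{Re}(\bar U\partial_\nu U)$.

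If $Z\cdot\nu\gtrsim1$ on $\partial G$, the boundary condition and Young's inequality bound the terms on $\partial G$ from below by $-C(k^2\|U\|_{\partial G}^2+\|g\|_{\partial G}^2)$.

The correction is small in (6.6). Let $K(x,y)=\zeta(x)k^2\beta(k(x-y))\zeta(y)$ be the kernel of $\zeta\operatorname{Op}(b)\zeta$. It is real and symmetric, so
$$2\operatorname{Re}\iint K\,U(y)\,Z\cdot\nabla\bar U(x)=-\iint\bigl(\nabla_x\cdot(Z(x)K)+\nabla_y\cdot(Z(y)K)\bigr)U(y)\bar U(x).$$
The derivatives of $\beta$ come with the factor $k(Z(x)-Z(y))$, and $|\nabla\zeta|\lesssim\omega$. Hence the correction contributes $O(\kappa^2\mathcal E^2)$.

*Second step: energy and trace.* We claim that, for every $\eta\in(0,1)$,
$$\|U\|_{1,k}^2+k^2\|U\|_\Gamma^2\le C(\eta+\kappa^2)\mathcal E^2+C_\eta\bigl(k^{-1}\mathcal E^2+N_\omega^2\bigr).\tag{6.8}$$
In (6.6) we take $(a,n)=(A,\rho)$ in $\Omega$ and $(a,n)=(\mathrm{Id},1)$ outside. We treat $\sigma U$ and the correction as sources. The tangential derivative $\partial_\tau U$ and the flux $s=a\nabla U\cdot\nu$ are continuous across $\Gamma$.

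In case (A), add the two identities for $Z=x$. The integrand on $\Gamma$ is
$$(x\cdot\nu)\bigl(T_A-T_{\rm Id}+k^2(1-\rho)|U|^2\bigr),\qquad T_a=\min_{z\in\mathbb C}\Bigl(|a^{1/2}(\partial_\tau U\,\tau+z\nu)|^2-2\operatorname{Re}(s\bar z)\Bigr).$$
Since $A\ge\mathrm{Id}$, we have $T_A\ge T_{\rm Id}$. Consequently,
$$k^2\|U\|^2+k^2\|U\|_\Gamma^2\lesssim k^2\|U\|_{\partial G}^2+N_\omega^2+(N_\omega+k\|U\|_\Omega)\mathcal E+\kappa^2\mathcal E^2.$$
Now use (6.5) and Young's inequality. The gradient is estimated by the real part of the equation tested with $\bar U$. This proves (6.8) in case (A).

In case (B), put $M=\eta k$. We may assume $M\ge1$, since (6.8) is otherwise trivial. Outside $\Omega$ the function $d$ is smooth, and its Hessian is positive in the direction orthogonal to $\nabla d$. By convexity of $G$, we have $\nabla d\cdot\nu\gtrsim1$ on $\partial G$. Apply (6.7) in $G\setminus\overline\Omega$ with
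$$\Psi=d-M^{-1}\log(1+Md)+d^2/2.$$
Then $\nabla\Psi=0$ on $\Gamma$, and
$$\nabla^2\Psi\ge\frac{M\,\nabla d\otimes\nabla d}{(1+Md)^2}+c\,1_{\{Md>1\}}\mathrm{Id},\qquad\Delta^2\Psi=\frac{6M^3}{(1+Md)^4}+O(M^2).$$
Expand $\int M(1+Md)^{-2}\,|2\partial_dU-3M(1+Md)^{-1}U|^2\ge0$ and integrate by parts. This gives the Hardy inequality
$$4\int\frac{M|\partial_dU|^2}{(1+Md)^2}\ge9\int\frac{M^3|U|^2}{(1+Md)^4}-CM^2\bigl(\|U\|_\Gamma^2+\|U\|^2\bigr).$$
Since $9>6$, the term with $\Delta^2\Psi$ is absorbed. The terms on $\Gamma$ and the terms of order $M^2$ are $O(\eta\mathcal E^2)$. With (6.5) we find
$$\|\nabla U\|_{\{Md>1\}\setminus\Omega}^2\lesssim N_\omega\mathcal E+N_\omega^2+\eta\mathcal E^2.$$

Testing with $\zeta^2\bar U$ and using (6.5) bounds $\|\zeta\nabla U\|^2$ by $C(N_\omega\mathcal E+N_\omega^2)$. On the remaining strip around $\Gamma$ we have $\omega\gtrsim\eta^4k$, so this strip contributes at most $C\eta^{-4}k^{-1}\mathcal E^2$. Thus $\|\nabla U\|^2$ obeys (6.8). So does $k^2\|U\|^2$, by (6.5) and the real part of the equation tested with $\bar U$.

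For the trace in case (B), use (6.6) on each side with a field $Z$ that equals $a\nu$ on $\Gamma$ and vanishes near $\partial G$. Write $a_{\nu\nu}=a\nu\cdot\nu$ and note that $a_{\nu\nu}\,a\nabla U\cdot\nabla\bar U=|s|^2+\det a\,|\partial_\tau U|^2$. It follows that
$$I_{\rm in}=\int_\Gamma\det A\,|\partial_\tau U|^2-|s|^2-\rho A_{\nu\nu}k^2|U|^2\quad\text{and}\quad I_{\rm out}=\int_\Gamma|\partial_\tau U|^2-|s|^2-k^2|U|^2$$
are both $O(\|U\|_{1,k}^2+N_\omega\mathcal E+\kappa^2\mathcal E^2)$.

Proposition 3.1 gives $A<\rho\,\mathrm{Id}$. We can therefore choose a number $p$ with
$$1<(\rho\lambda_{\min}(A))^{-1}<p<(\det A)^{-1}.$$
Then $I_{\rm out}-pI_{\rm in}\gtrsim k^2\|U\|_\Gamma^2$. This completes the proof of (6.8).

*Third step: the layer.* We claim that
$$k^2\|\omega^{1/2}U\|^2\lesssim\|U\|_{1,k}^2+(k\|U\|_\Gamma+N_\omega)\mathcal E+\kappa^2\mathcal E^2.\tag{6.9}$$
We treat $\Omega$. The other side of $\Gamma$ is handled in the same way, with $b=0$.

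Make $A$ the identity by a linear change of variables, and dilate by $k$. Put $h=1/k$, and call the new domain $O$. With $V=\zeta U$, the equation becomes
$$(-\Delta-\rho)U+\kappa^2\zeta BV=F:=h^2(f+\sigma U)\quad\text{in }O.$$
Here $B$ is convolution with a real, even Schwartz function $\beta$ with uniformly bounded seminorms. In these variables, $|\cdot|_1$ and $|\cdot|_2$ are taken with $k=1$.

Let $t$ be the signed distance to $\partial O$, positive inside. Put
$$w^2=(1+|t|)^{-4}+h,\qquad\mathcal E_h=\|w|U|_2\|_O,$$
so that $\mathcal E_h^2\lesssim h\mathcal E^2$. Choose a cut-off $\gamma(t)\in[0,1]$ that equals one on $[0,c/h]$ and is supported in $(-\frac12,2c/h)$, with $|\gamma^{(j)}|\lesssim h^j$ for $t>0$. Set
$$\Psi=\gamma(t)\bigl(t-\log(1+t)\bigr).$$
Then $|\nabla\Psi|+|\nabla^2\Psi|\lesssim1$ and $|\nabla^j\Psi|\lesssim w^2$ for $j\ge4$. In $O$ we have
$$\nabla^2\Psi=\gamma(1+t)^{-2}\nabla t\otimes\nabla t+O(h),\qquad\Delta^2\Psi=6\gamma(1+t)^{-4}+O(h).\tag{6.10}$$

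Let $P=-\Delta-\rho+\kappa^2B$. Let $L=2\nabla+\kappa^2\mathcal C$, where $\mathcal C$ is convolution with $x\beta(x)$, so that $L_j=[x_j,P]$. We first show the whole-space identity
$$2\operatorname{Re}\int PV\,\overline{[\Psi,P]V}=\int\nabla^2\Psi(LV,\overline{LV})-\Delta^2\Psi|V|^2+O(\kappa^2)\|wV\|^2.\tag{6.11}$$
For $\kappa=0$ this is (6.7). In general, the left side minus the Hessian term is the quadratic form of $[P,[\Psi,P]]+\sum_{j,l}L_l(\partial_j\partial_l\Psi)L_j$. If $\mathfrak p$ denotes the convolution kernel of $P$, this operator has the kernel
$$\int\mathfrak p(x-z)\,\mathfrak p(z-y)\,\Bigl(2\Psi(z)-\Psi(x)-\Psi(y)+\nabla^2\Psi(z)(x-z,z-y)\Bigr)\,dz.$$
The reflection $z\mapsto x+y-z$ exchanges the two factors $\mathfrak p$. We may therefore average the bracket over this reflection.

Expansion about $(x+y)/2$ shows that the averaged bracket vanishes whenever $\Psi$ is a polynomial of degree at most three. We may thus replace $\Psi$ by its Taylor remainder of order four. In all terms containing $\kappa$, at least one factor $\mathfrak p$ is replaced by the Schwartz function $\beta$. Their sum is therefore bounded by $C\kappa^2w(x)w(y)(1+|x-y|)^{-3}$. Schur's test proves (6.11).

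Now test the equation in $O$ with the conjugate of $\mathcal MU=\mathcal M_0U+\kappa^2[\Psi,B]V$. Write $LU=2\nabla U+\kappa^2\mathcal CV$. The terms without $\kappa$ are given by (6.7), where $\nabla\Psi=0$ on $\partial O$.

In the terms with $\kappa$, we replace $U$ by $V$, drop the outer factor $\zeta$, and integrate over $\mathbb R^2$. Each error made in this way has a factor supported in $\{t\le C\}$. The rapid decay of the kernels then bounds it by $C\kappa^2\mathcal E_h^2$. Hence (6.11) yields
$$\int_O\nabla^2\Psi(LU,\overline{LU})-\Delta^2\Psi|U|^2\le2\int_O|F||\mathcal MU|+C\|U\|_{\partial O}\mathcal E_h+C\kappa^2\mathcal E_h^2.\tag{6.12}$$

Hardy's inequality also survives the correction. With $Z=\gamma(1+t)^{-3}\nabla t$, integration by parts gives
$$\operatorname{Re}\int_O\bar U\,Z\cdot LU=3\int_O\frac{\gamma|U|^2}{(1+t)^4}-\|U\|_{\partial O}^2+O\bigl(h\|U\|_O^2+\kappa^2\mathcal E_h^2\bigr).$$
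For the term with $\mathcal C$, we again replaced $U$ by $V$. The kernel of $\mathcal C$ is odd, so only $Z(x)-Z(y)$ enters the real part, and $|\nabla Z|\lesssim w^2$. Expanding $\int_O\gamma(1+t)^{-2}|\nabla t\cdot LU-3(1+t)^{-1}U|^2\ge0$, we obtain
$$\int_O\frac{\gamma|\nabla t\cdot LU|^2}{(1+t)^2}\ge9\int_O\frac{\gamma|U|^2}{(1+t)^4}-C\bigl(\|U\|_{\partial O}^2+h\|U\|_O^2+\kappa^2\mathcal E_h^2\bigr).$$
Combine this with (6.10) and (6.12), again using $9>6$. The result is
$$\|wU\|_O^2\lesssim h\||U|_1\|_O^2+\bigl(\|U\|_{\partial O}+h^2\|w^{-1}f\|_O\bigr)\mathcal E_h+\kappa^2\mathcal E_h^2,$$
where we used $|\sigma|\lesssim h^{-1}$. Multiplying by $k$ and undoing the dilation gives (6.9).

*Fourth step.* By (6.4), (6.9) and Young's inequality,
$$\mathcal E^2\lesssim N_\omega^2+\|U\|_{1,k}^2+k^2\|U\|_\Gamma^2+\kappa^2\mathcal E^2.$$
Insert (6.8). Choose first $\eta$ small, then $k$ large and $\kappa_0$ small. This gives $\mathcal E\lesssim N_\omega$ and finishes the proof. ∎

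### 6.3 Consistency of the corrected equation

Let $U$ solve the corrected problem. Split $\zeta U=W+Z$ with $W=\operatorname{Op}(\vartheta)(\zeta U)$. We lift the low frequencies to exact Bloch waves:
$$\mathcal JW(x)=\frac1{(2\pi)^2}\int\widehat W(\xi)\,e^{ix\cdot\xi}\phi_{\delta\xi}(x/\delta)\,d\xi.$$
The functions $\phi_\eta$ are extended into $D$ by the same linear, constant-preserving extension operator as $\chi$. Put
$$R=\mathcal JW-W-\delta\chi(\cdot/\delta)\cdot\nabla W,\qquad JU=J_1U+\zeta R.$$
The expansion of $\phi_\eta$ gives $|R|+\delta|\nabla R|\lesssim\kappa^2\mathcal K|\zeta U|$. Together with (3.1), this yields
$$\|JU\|_X\lesssim N_\omega,\quad\||JU|_1\|_\Sigma\lesssim\sqrt\delta N_\omega,\quad\|\zeta R\|_X\lesssim\kappa N_\omega,\quad\|JU-U\|\lesssim\delta N_\omega.\tag{6.13}$$
Moreover, $JU=U$ outside $\Omega$.

**Lemma 6.2.** *For all $v\in H^1(G)$,*
$$|\mathcal A_\delta(JU,v)-B_*(U,v)|\lesssim N_\omega\bigl(\delta\|v\|_X+\sqrt\delta\,\||v|_1\|_\Sigma\bigr).$$

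*Proof.* Normalize $N_\omega=1$. Write $B_0(U,v)=B_0^{\rm m}(U,v)-\sigma\int_\Omega Uv$, so that $B_0^{\rm m}$ has $\rho$ in place of $\mu$.

*First step: the rods.* On each cell, subtract the mean values of $U$ and $v$. By (6.2), the constants cancel in $q_j(J_1U,v)+\sigma\int_{Y_j}Uv$. By Poincaré's inequality and $|\sigma|\lesssim k$, the rest is at most
$$C\delta k^{-1}\||U|_2\|_{Y_j}\||v|_1\|_{Y_j}.$$
The part of $\Omega$ not covered by full cells lies in $\Sigma$. The term $\sum_jq_j(\zeta R,v)$ is $O(\delta\|v\|_X)$. Thus $\sum_jq_j(JU,v)+\sigma\int_\Omega Uv$ satisfies the claimed bound.

*Second step: a first order estimate.* For every $T\in H^1(G)$ that is $H^2$ in $\Omega$,
$$|B_\delta^{\rm m}(J_1T,v)-B_0^{\rm m}(T,v)|\lesssim\delta\int_\Omega|T|_2|v|_1+\int_\Sigma|T|_1|v|_1.\tag{6.14}$$
Indeed, up to terms of this size, the difference equals
$$\sum_l\int_\Omega\zeta_\delta\,\partial_lT\;\mathbf p_l(x/\delta)\cdot\nabla v-k^2\sum_{j\in I_\delta}\int_{Y_j}(1_{G_\delta}-\rho)Tv,\qquad\mathbf p_l=a_e1_{Y^*}(e_l+\nabla\chi_l)-Ae_l.$$
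The field $\mathbf p_l$ is bounded, periodic, divergence-free and of mean zero. So $\mathbf p_l=\nabla^\perp s_l$ with a periodic Lipschitz function $s_l$. The $l$th term of the first sum is then $-\delta\int s_l(x/\delta)\nabla^\perp(\zeta_\delta\partial_lT)\cdot\nabla v$, which has the required size. The second sum is at most $Ck^2\delta\int_\Omega|\nabla(Tv)|$, by the $L^1$ Poincaré inequality. This proves (6.14).

Choose a cut-off $\zeta_1$ like $\zeta$, but with its transition in $2/k\le d\le3/k$. Split $v=v'+v''$ with $v''=\zeta_1v$.

*Third step: near the interface.* Inside $\Omega$, the function $v'$ is supported in $\{d\le3/k\}$. On this strip,
$$\||v'|_1\|\lesssim k^{-1/2}\|v\|_X,\qquad\||U|_2\|\lesssim k^{1/2},\qquad\||\zeta R|_1\|\lesssim\kappa k^{-1/2}.$$
Hence (6.14) with $T=U$ gives the claimed bound for $v'$. The term $B_\delta^{\rm m}(\zeta R,v')$ is $O(\kappa k^{-1}\|v\|_X)$, and the correction is $O(\kappa^2k^{-1}\|v\|_X)$. Both are $O(\delta\|v\|_X)$.

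*Fourth step: the interior.* Let $p(\xi)=A\xi\cdot\xi-\rho+\kappa^2b(\xi)$. The equation for $U$ gives
$$F_1:=k^2\operatorname{Op}(p)(\zeta U)=\zeta(f+\sigma U)-[\nabla\cdot A\nabla,\zeta]U+\kappa^2k^2(1-\zeta^2)\operatorname{Op}(b)(\zeta U).$$
We have $\|\omega^{-1/2}F_1\|\lesssim1$. For the commutator, this holds because it is bounded by $Ck|U|_1$ and supported where $\omega\asymp k$. For the last term, note that $d(x)+d(y)\lesssim|x-y|+1/k$ whenever $\zeta(x)\ne1$ and $\zeta(y)\ne0$. The decay of the kernel then bounds its norm by $C\kappa^2k\|\omega^{1/2}U\|$.

Let $\Lambda$ be the Fourier multiplier with symbol $\rho(\delta^{-2}\lambda(\delta\xi)-k^2)$. Where $\vartheta(\xi/k)=1$, this symbol equals $k^2p(\xi/k)$. On the support of $1-\vartheta$, we have $p\gtrsim1+|\xi|^2$. Consequently,
$$Z=k^{-2}\operatorname{Op}\Bigl(\frac{1-\vartheta}p\Bigr)F_1,\qquad\Lambda W=\operatorname{Op}(n)F_1,$$
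with $n$ in a bounded subset of $C_c^\infty$. It follows that
$$\|\omega^{-1/2}|Z|_2\|\lesssim1,\qquad|\Lambda W|_1\lesssim k\,\mathcal K|F_1|,\qquad|\mathcal J\Lambda W-\Lambda W|\lesssim\kappa\,\mathcal K|F_1|.\tag{6.15}$$

On the support of $v''$ the perforation is periodic, $U=W+Z$, and $JU=\mathcal JW+J_1Z$. By (6.14) and (6.15), the contribution of $Z$ is $O(\delta\|v\|_X)$. For $W$ we have the exact identities
$$B_\delta^{\rm m}(\mathcal JW,v'')=\rho^{-1}\int_{G_\delta}(\mathcal J\Lambda W)\,v'',$$
$$B_0^{\rm m}(W,v'')+\kappa^2k^2\int\zeta v''\operatorname{Op}(b)(\zeta U)=\int(\Lambda W)\,v''.$$
The first is the eigenvalue equation of the Bloch waves, and the second is the definition of $b$. By (6.15) and the $L^1$ Poincaré inequality on the cells, the right sides differ by at most
$$C\delta\int(\mathcal K|F_1|)\,|v|_1\lesssim\delta\|v\|_X.$$
Adding the contributions proves the lemma. ∎

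### 6.4 Proof of the stability and error estimates

Let $\kappa\le\kappa_0$. Suppose that $u\in H^1(G)$ is harmonic in the rods, and put $\mathcal L=\mathcal A_\delta(u,\cdot)$. Take the real part of $\mathcal L(\omega\bar u)$. By (6.1) and (6.2), the rods contribute at most
$$Ck\|\omega^{1/2}u\|_{G_\delta}^2+Ck\delta^2\|\omega^{1/2}\nabla u\|_{G_\delta}^2,$$
and $k\delta^2$ is small. Hence
$$\|u\|_X^2\lesssim k^2\|\omega^{1/2}u\|_{G_\delta}^2+|\mathcal L(\omega\bar u)|.\tag{6.16}$$
The same inequality holds with $\omega$ replaced by $1$ and $\|\cdot\|_X$ replaced by $\|\cdot\|_{1,k}$.

Next, let $F$ vanish in the rods and satisfy $\|\omega^{-1/2}F\|=1$. Let $V$ solve the corrected problem with data $(F,0)$. By symmetry,
$$\int Fu=B_*(V,u)=\mathcal L(JV)-\bigl(\mathcal A_\delta(JV,u)-B_*(V,u)\bigr).$$
Apply Lemma 6.2 and use $\||u|_1\|_\Sigma\lesssim k^{-1/2}\|u\|_X$. Taking the supremum over $F$ gives
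$$k\|\omega^{1/2}u\|_{G_\delta}\lesssim k\sup_V|\mathcal L(JV)|+\sqrt\kappa\,\|u\|_X.\tag{6.17}$$
For small $\kappa_0$, the last term can be absorbed when (6.17) is inserted into (6.16).

*Proof of Theorem 4.1.* Let $\kappa\le\kappa_0$, and let $u$ be the harmonic extension of $u_\delta|_{G_\delta}$. By (6.3), $\mathcal L(v)=\ell(v^\flat)$. From (3.1), (6.2) and (6.13) we get
$$k|\mathcal L(JV)|\lesssim N,\qquad|\mathcal L(\omega\bar u)|\lesssim N\|u\|_X.$$
So (6.16) and (6.17) give $\|u\|_X\lesssim N$. Then (6.2) and (6.3) give $\|u_\delta\|_\delta\lesssim N$.

Now let $\kappa>\kappa_0$ and $a_e\ge1$. The imaginary part of (2.1) with $v=\bar u_\delta$ bounds $\delta^2\|\nabla u_\delta\|_{D_\delta}^2$. With Lemma 6.1 and (6.3), we obtain
$$M^2:=\|u_\delta\|_{\delta,D_\delta}^2+k\delta\|u_\delta\|_{\partial D_\delta}^2\lesssim k^{-1}\bigl(N\|u_\delta\|_\delta+N^2\bigr).$$

Let $V$ solve the problem without rods, with coefficient $a_e$ in all of $\Omega$ and with a source $F$ of norm one supported in $G_\delta$. In both cases of Assumption 3.3 we have $x\cdot\nu\ge0$ on $\Gamma$. So the term on $\Gamma$ in (6.6), for $Z=x$ and $n=1$, is nonnegative as in case (A). Testing also with $\bar V$, we get
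$$\|V\|_{1,k}+k\|V\|_{\partial G}\lesssim1,\qquad\|V\|_{H^2(\Omega)}\lesssim k.$$
The scaled trace inequality then gives $\|\nabla V\|_{\partial D_\delta}^2\lesssim\delta^{-1}+k\lesssim k$.

Green's formula in $G_\delta$ and (2.1) yield
$$\Bigl|\int Fu_\delta\Bigr|\lesssim|\ell(V)|+M\|V\|_{\delta,D_\delta}+\|u_\delta\|_{\partial D_\delta}\|\nabla V\|_{\partial D_\delta}\lesssim k^{-1}N+\delta^{-1/2}M.$$
Using the real part of (2.1) with $v=\bar u_\delta$, we conclude that
$$\|u_\delta\|_\delta\lesssim N+k\|u_\delta\|\lesssim N+(k/\delta)^{1/2}\bigl(N\|u_\delta\|_\delta+N^2\bigr)^{1/2}.$$
Young's inequality gives the claim. ∎

*Proof of Theorem 4.2.* Let $e$ be the harmonic extension of $(u_\delta-Ju_*)|_{G_\delta}$. Since $f$ vanishes in the rods,
$$\mathcal L:=\mathcal A_\delta(e,\cdot)=B_*(u_*,\cdot)-\mathcal A_\delta(Ju_*,\cdot).$$
Lemma 6.2 and (6.13) give
$$|\mathcal L(JV)|\lesssim\delta N,\qquad|\mathcal L(\omega\bar e)|\lesssim\sqrt\kappa\,N\|e\|_X.$$
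In the first bound, the primal and the dual solution each contribute a factor $\sqrt\delta$ on $\Sigma$. Now (6.16) and (6.17) imply
$$\|e\|_X\lesssim\sqrt\kappa\,N,\qquad k\|\omega^{1/2}e\|_{G_\delta}\lesssim\kappa N.$$
By Lemma 6.2 again, $|\mathcal L(\bar e)|\lesssim\delta N^2$. The unweighted form of (6.16) then gives $\|\nabla e\|\lesssim(\kappa+\sqrt\delta)N$. With (6.13), this proves both estimates in $G_\delta$.

Let $c_j$ be the mean of $u_*$ over $Y_j$, and let $u$ be the harmonic extension of $u_\delta|_{G_\delta}$. In the $j$th rod,
$$u_\delta-m_\delta u_*=(u-c_j)^\flat+m_\delta(c_j-u_*).$$
By (6.1) and (6.2), its $L^2$ norm is at most
$$C\bigl(\|u_\delta-u_*\|_{Y_j\cap G_\delta}+\delta\|\nabla u\|_{Y_j}+\delta\|\nabla u_*\|_{Y_j}\bigr).$$
Square and sum over $j$. ∎

### 6.5 Proof of the sharp homogenization error

*Proof of Theorem 4.3. First step: the upper bound.* The difference $u_*-u_0$ solves the homogenized problem with the source $-\kappa^2k^2\zeta\operatorname{Op}(b)(\zeta u_*)$. This source has norm $O(k^3\delta^2N)$. Proposition 3.4 gives
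$$\|u_*-u_0\|_{1,k}\lesssim\min\{1,k^3\delta^2\}N.$$
Now apply Theorem 4.2 and (6.1).

*Second step: the pollution term.* Fix a real function $0\ne\psi\in C_c^\infty(\Omega)$, and let $k$ be large. Put
$$\xi_0=k\sqrt{\rho/A_{11}}\,e_1,\qquad V_0=\psi e^{i\xi_0\cdot x},\qquad f_0=-\nabla\cdot A\nabla V_0-k^2\mu V_0.$$
Since $|\sigma|\lesssim k$, we have $\|f_0\|\lesssim k$ and $\|\nabla f_0\|\lesssim k^2$. Take $f=\rho^{-1}1_{G_\delta}f_0$ and $g=0$, so that $N\lesssim k$. The Poincaré inequality on the cells gives
$$\Bigl|\int(f-f_0)V\Bigr|\lesssim\kappa\|V\|_{1,k}\qquad\text{for all }V\in H^1(G).\tag{6.18}$$
By duality and Proposition 3.4, it follows that $\|u_0-V_0\|\lesssim\kappa$.

We have $\zeta V_0=V_0$ and $\operatorname{Op}(b)V_0=b(\xi_0/k)V_0+O(k^{-1})$ in $L^2$. Proposition 3.1 gives $|b(\xi_0/k)|\gtrsim1$. Therefore
$$|B_*(u_*-V_0,\bar V_0)|=\Bigl|\int(f-f_0)\bar V_0-\kappa^2k^2\int\bar V_0\operatorname{Op}(b)V_0\Bigr|\ge c\kappa^2k^2-C\kappa k.$$
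Moving all derivatives onto $\bar V_0$, we see that the left side is at most $C(k+\kappa^2k^2)\|u_*-V_0\|$. Hence
$$\|u_*-u_0\|\ge c\min\{1,k^3\delta^2\}-C\kappa.$$
By (6.1) and Theorem 4.2, and since $\delta N\lesssim\kappa$,
$$\|u_\delta-u_0\|_{G_\delta}\ge c\min\{1,k^3\delta^2\}-C\kappa.\tag{6.19}$$

*Third step: the term $k\delta$.* Choose $\varphi\in C_c^\infty(\operatorname{int}Y)$ with $\partial_\nu\varphi=0$ on $\partial D$ and $\int_{\partial D}\varphi\,\nu=e_1$. Put $\varphi_j=\varphi(\cdot/\delta-j)$, and let $u$ be the harmonic extension of $u_\delta|_{G_\delta}$. Testing (6.3) with $\varphi_j$ gives
$$\Bigl|\int_{Y_j\cap G_\delta}u_\delta\,\Delta\varphi_j\Bigr|\lesssim\delta\bigl(k^2[u]_j+\|f\|_{Y_j}\bigr).$$
On the other hand, let $p_j$ be the mean of $\partial_1u_0$ over $Y_j$. Integration by parts and Poincaré's inequality give
$$\int_{Y_j\cap G_\delta}u_0\,\Delta\varphi_j=\delta p_j+O\bigl(\delta\|\nabla^2u_0\|_{Y_j}\bigr).$$
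We subtract these relations and use $\|\Delta\varphi_j\|\lesssim\delta^{-1}$. Summing the squares over the cells yields
$$\|\partial_1u_0\|_{\operatorname{supp}\psi}\lesssim\delta^{-1}\|u_\delta-u_0\|_{G_\delta}+\kappa N.$$
The left side is at least $ck$, because $|\int\partial_1u_0\,\bar V_0|=|\int u_0\,\partial_1\bar V_0|\gtrsim k$. For small $\kappa_0$ it follows that
$$\|u_\delta-u_0\|_{G_\delta}\gtrsim\kappa.$$
Together with (6.19) and $N\lesssim k$, this proves the lower bound for $E_0$.

For $E_*$, choose instead $\xi_0\in\mathbb Re_1$ with $A\xi_0\cdot\xi_0-\rho k^2+\kappa^2k^2b(\xi_0/k)=0$. Such a vector exists by the intermediate value theorem, and $|\xi_0|\asymp k$. Define $f_0$ by applying the corrected operator to $V_0$. The bounds on $f_0$ and (6.18) are unchanged, so $\|u_*-V_0\|\lesssim\kappa$. The third step then applies with $u_*$ in place of $u_0$ and gives $E_*\gtrsim\kappa$. The matching upper bound is Theorem 4.2. ∎

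## Conclusion

We proved that the Helmholtz problem with lossy high-contrast rods is stable uniformly in $k$ and $\delta$ in the subwavelength range, and we determined the exact order of its homogenization error. The classical limit is reliable for all data precisely when $\delta\ll k^{-3/2}$. One additional term yields a macroscopic equation with the optimal error $O(k\delta)$ for all $k\delta\le\kappa_0$.

The results assume smooth interfaces and a fixed positive loss in the rods. They do not cover materials with $\varepsilon_e<1$ for which $A\ge\mathrm{Id}$ fails. We do not claim that the bound $k^2$ outside the subwavelength range is optimal.
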